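\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dvg}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\eps}{\varepsilon}

\title{Spectrally Correct Coupling of Edge Elements on Nonmatching Tetrahedral Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A method for coupling N\'ed\'elec edge elements across nonmatching tetrahedral meshes in three dimensions is proposed and proved to be free of spurious modes. Each subdomain communicates only with an intermediate glue grid, which carries the traces of a finite element de Rham complex. The subdomain meshes need not be nested, quasi-uniform, or of comparable size. Several subdomains may meet along an edge, and the polynomial degree is arbitrary. Apart from shape regularity, the only requirement is an explicit lower bound on the size of the glue triangles, which can be met for all sufficiently fine subdomain meshes. For the Maxwell cavity problem with bounded measurable coefficients, the positive discrete eigenvalues converge to the exact ones in order and with multiplicity. Piecewise smooth fields converge at the optimal rate and the eigenvalues at twice that rate, with no logarithmic factors.
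\end{abstract}

\section{Introduction}
Edge elements are the standard discretization of Maxwell's equations because they produce no spurious resonances, but this property depends on having one conforming mesh. Such a mesh is inconvenient when parts of a device slide past each other or are meshed separately. For scalar elliptic problems the mortar method~\cite{BMP} removes the restriction. The Maxwell case is harder because the curl has an infinite-dimensional kernel. If a coupling assigns a small positive energy to fields that approximate gradients, these fields appear as nonphysical eigenmodes.

Several couplings have been analyzed. Mortar edge elements in three dimensions go back to Hoppe~\cite{Hoppe} and to Ben Belgacem, Buffa, and Maday~\cite{BBM}. Xu and Hoppe~\cite{XuHoppe} gave optimal estimates for a lowest-order eddy current discretization, and Hu, Shu, and Zou~\cite{HSZ} gave nearly optimal estimates for nested interface meshes. These works concern source problems. Penalizing the whole tangential jump is simpler, but on general nonmatching meshes it can generate spurious eigenvalues~\cite{BHP}, and the error bound in~\cite{CHO} loses a full order.

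Two papers are particularly close to this one. Buffa, Perugia, and Warburton~\cite{BPW} obtained a spectrally correct method in two dimensions by penalizing a projection of the jump. Buffa, Corno, de Falco, Sch\"ops, and V\'azquez~\cite{BCFSV} analyzed stability and spectral correctness of a three-dimensional mortar method whose multipliers rely on the smoothness of splines; they note that the construction has no classical finite element analogue. To our knowledge, it has remained open whether tetrahedral edge elements on general nonmatching meshes admit a coupling that is spectrally correct and optimally convergent.

Here we give such a coupling. It follows the principle that Kozdon and Wilcox~\cite{KW} introduced for summation-by-parts finite difference methods. Blocks are never connected directly. Each is connected to a function space on a \emph{glue grid}, through operators that are compatible with the inner products and that do not depend on the neighboring blocks. Compatibility alone gives energy stability, which does not exclude spurious modes. We therefore require in addition that the glue spaces form a de Rham complex, and we take the glue grid somewhat coarser than the meshes it joins. We prove that
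\begin{itemize}
\item uniformly bounded compatible projections exist under an explicit geometric condition (Theorem~\ref{thm:proj});
\item the coupled method is spectrally correct (Theorem~\ref{thm:spec});
\item fields and eigenvalues converge at the optimal rates for every degree (Theorems~\ref{thm:source} and~\ref{thm:rate}).
\end{itemize}
The constants do not depend on the ratio of neighboring mesh sizes or on the relative position of the meshes.

Some ingredients are classical. The formulation is of primal hybrid type~\cite{RT}. Stabilizing a multiplier by coarsening it is due to Babu\v{s}ka~\cite{Babuska} and underlies multiscale mortar methods~\cite{APWY}. Interface duality and Fortin operators for broken $H(\curl)$ spaces appear in~\cite{CDG}, and a multiscale hybrid method for Maxwell's equations in~\cite{LPSV}. The route from discrete compactness to spectral correctness is that of~\cite{CFR}. The new steps are the explicit edge functions \eqref{eq:bubble}, which match glue moments on a mesh that is not aligned with the glue, and the proof of discrete compactness for the coupled space.

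As a model problem we use the perfectly conducting cavity, written for the magnetic field.

\section{Definitions}\label{sec:def}
Let $\Omega\subset\R^3$ be a bounded, connected Lipschitz polyhedron, divided into nonoverlapping, connected Lipschitz polyhedra $\Omega_1,\dots,\Omega_N$. No assumption is made on their topology or on how their faces meet. Each $\Omega_i$ has its own conforming tetrahedral mesh $\TT_i$, and $h$ is the largest element diameter in these meshes.

Fix $r\ge1$, and let $\PP_r$ denote the polynomials of degree at most $r$. Let $S_i\subset H^1(\Omega_i)$ be the Lagrange space of degree $r$ on $\TT_i$. Let $V_i\subset H(\curl,\Omega_i)$ be the first-kind N\'ed\'elec space, whose shape functions are
\begin{equation}\label{eq:ned}
\{w\in\PP_r^3:\ x\cdot w\in\PP_r\}.
\end{equation}
We use the broken spaces
\[
\hZ=\prod_i H^1(\Omega_i),\qquad \hX=\prod_i H(\curl,\Omega_i),\qquad \hS=\prod_i S_i,\qquad \hV=\prod_i V_i
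\]
with the product norms of $\hZ$ and $\hX$. Derivatives of broken functions are taken subdomain by subdomain. The $L^2(\Omega)$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and a subscript indicates another domain or norm.

Let $\GG$ be a conforming tetrahedral mesh of $\Omega$ in which every $\overline\Omega_i$ is a union of elements, and let $H$ be its largest element diameter. The \emph{glue grid} $\FF$ is the set of faces of $\GG$ that separate two different subdomains. We write $\FF_i$ for those contained in $\partial\Omega_i$. A face $F$ has diameter $H_F$ and inradius $\rho_F$. The \emph{glue spaces}
\[
M\subset H_0(\curl,\Omega),\qquad Q\subset H_0(\dvg,\Omega)
\]
are the N\'ed\'elec and Raviart--Thomas spaces of degree $r$ on $\GG$. Thus $\curl M\subset Q$, and normal traces of $Q$ lie in $\PP_{r-1}(F)$. The method uses only the traces of $M$ on $\FF$; the tetrahedra of $\GG$ are needed only in the proofs.

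Constants $C,c>0$ may depend on the partition, on $r$, and on the shape regularity of $\GG$ and the $\TT_i$. From \S\ref{sec:disc} on they may also depend on the coefficients and on the frequency considered.

\begin{definition}[Admissible Glue Grid]\label{def:adm}
The glue grid is admissible if, for every $i$ and every $F\in\FF_i$, each boundary triangle of $\TT_i$ that meets $F$ has diameter at most $\rho_F/3$.
\end{definition}

This imposes no relation between the meshes $\TT_i$. Indeed, fix one mesh fitted to the partition and refine it uniformly. For small $h$, the last level on which $\min_F\rho_F\ge3h$ is admissible and satisfies
\begin{equation}\label{eq:Hh}
H\le Ch .
\end{equation}
Graded glue grids are also allowed. From now on the glue grid is assumed to be admissible.

For $m\in H_0(\curl,\Omega)$ and $q\in H_0(\dvg,\Omega)$, define
\begin{align*}
b_i(v,m)&=(v,\curl m)_{\Omega_i}-(\curl v,m)_{\Omega_i}, & b&=\textstyle\sum_i b_i,\\
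b_i^0(\phi,q)&=(\nabla\phi,q)_{\Omega_i}+(\phi,\dvg q)_{\Omega_i}, & b^0&=\textstyle\sum_i b_i^0 .
\end{align*}
These forms are bounded in the natural norms, and
\begin{equation}\label{eq:complex}
b_i(\nabla\phi,m)=b_i^0(\phi,\curl m).
\end{equation}
Let $n_i$ be the outward normal of $\Omega_i$. For $m\in M$, $q\in Q$, $v\in H^1(\Omega_i)^3+V_i$, and $\phi\in H^1(\Omega_i)$, Green's formula gives
\begin{equation}\label{eq:surface}
b_i(v,m)=\sum_{F\in\FF_i}\int_F v\cdot(n_i\times m),\qquad
b_i^0(\phi,q)=\sum_{F\in\FF_i}\int_F \phi\,q\cdot n_i .
\end{equation}

We will use three standard facts.
\begin{itemize}
\item[(F1)] On a Lipschitz polyhedron with a shape-regular mesh there are projections, all denoted $\pi$, from $L^2$ onto the Lagrange, N\'ed\'elec, and Raviart--Thomas spaces. They are uniformly bounded in $L^2$ and commute with $\nabla$ and $\curl$. The same holds for the spaces with vanishing boundary traces~\cite{CW}. Hence $\pi\to I$ strongly in $L^2$ and in $H(\curl)$ as the mesh size tends to zero. Moreover, every curl-free $L^2$ field is the sum of a curl-free N\'ed\'elec field and the gradient of an $H^1$ function~\cite{AFW}.
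\item[(F2)] There are bounded linear maps from $H(\curl,\Omega_i)$ to $H^1(\Omega_i)^3$ and $H^1(\Omega_i)$, written $v\mapsto z$ and $v\mapsto\theta$, such that $v=z+\nabla\theta$~\cite{Hiptmair,CM}.
\item[(F3)] Let $\mu$ be a bounded, symmetric, uniformly positive definite matrix field. The spaces $\{v\in H(\curl,\Omega):\mu v\in H_0(\dvg,\Omega)\}$ and $H_0(\curl,\Omega)\cap H(\dvg,\Omega)$ embed compactly in $L^2$~\cite{Weber}. In particular, $\curl H_0(\curl,\Omega)$ is closed in $L^2$.
\end{itemize}

\begin{definition}[Glue-Compatible Projection Operators]
Linear maps $\Pi_i^0:H^1(\Omega_i)\to S_i$ and $\Pi_i:H(\curl,\Omega_i)\to V_i$ are glue-compatible if, for all $\phi$, $v$, $q\in Q$, and $m\in M$,
\[
b_i^0(\Pi_i^0\phi,q)=b_i^0(\phi,q),\qquad b_i(\Pi_iv,m)=b_i(v,m).
\]
\end{definition}

These are Fortin operators for a single subdomain. As in~\cite{KW}, they need not be idempotent and they do not involve any other subdomain. We build them from operators attached to single glue faces.

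\begin{lemma}\label{lem:face}
For $F\in\FF_i$ there are linear maps $R^0_{iF}:L^2(F)\to S_i$ and $R_{iF}:L^2(F)^3\to V_i$ with the following properties.
\begin{itemize}
\item[(a)] Their values are supported within distance $CH_F$ of $F$. The trace of $R^0_{iF}g$ and the tangential trace of $R_{iF}g$ vanish on $\partial\Omega_i\setminus F$.
\item[(b)] For all $p\in\PP_{r-1}(F)$ and $m\in M$,
\[
\int_F(R^0_{iF}g-g)\,p=0,\qquad \int_F(R_{iF}g-g)\cdot(n_i\times m)=0 .
\]
\item[(c)] For any scalar or vector data $(g_F)_{F\in\FF_i}$, respectively, the quantities
\[
\Big\|\sum_F R^0_{iF}g_F\Big\|_{H^1(\Omega_i)}^2,\qquad
\Big\|\sum_F R_{iF}g_F\Big\|_{H(\curl,\Omega_i)}^2
\]
are at most $C\sum_F H_F^{-1}\|g_F\|_F^2$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:proj}.
\end{proof}

\begin{theorem}\label{thm:proj}
There are glue-compatible operators $\Pi_i^0$ and $\Pi_i$ whose norms in $H^1(\Omega_i)$ and $H(\curl,\Omega_i)$, respectively, are at most $C$.
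\end{theorem}
\begin{proof}
Let $J^0$ be the piecewise linear Scott--Zhang operator on $\TT_i$~\cite{SZ}. For $z\in H^1(\Omega_i)^3$, let $Jz\in V_i$ be the lowest-order N\'ed\'elec interpolant of $J^0z$. This interpolation reproduces constants, so on each element $T$ of diameter $h_T$,
\[
h_T^{-1}\|J^0z-Jz\|_T+\|\nabla Jz\|_T\le C\|\nabla J^0z\|_T .
\]
Together with the Scott--Zhang estimates and the scaled trace inequality, this gives
\[
\|Jz\|_{H(\curl,\Omega_i)}^2+\sum_t h_t^{-1}\|z-Jz\|_t^2\le C\|z\|_{H^1(\Omega_i)}^2,
\]
where $t$ runs over the boundary triangles of $\TT_i$. By admissibility, $h_t\le H_F$ whenever $t$ meets $F$. Therefore
\begin{equation}\label{eq:traceerr}
\sum_{F\in\FF_i}H_F^{-1}\|z-Jz\|_F^2\le C\|z\|_{H^1(\Omega_i)}^2 .
\end{equation}
The same bound holds for $\phi-J^0\phi$. Define
\[
\Pi_i^0\phi=J^0\phi+\sum_{F\in\FF_i} R^0_{iF}(\phi-J^0\phi),\qquad
\Pi_i'z=Jz+\sum_{F\in\FF_i} R_{iF}(z-Jz).
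\]
By Lemma~\ref{lem:face}(c) and \eqref{eq:traceerr}, $\Pi_i^0$ is bounded in $H^1$, and $\Pi_i'$ is bounded from $H^1$ to $H(\curl)$. By parts (a) and (b) and \eqref{eq:surface}, $\Pi_i^0$ is compatible and $b_i(z-\Pi_i'z,m)=0$ for $m\in M$.

Finally, write $v=z+\nabla\theta$ as in (F2) and set
\[
\Pi_iv=\Pi_i'z+\nabla\Pi_i^0\theta .
\]
This operator is bounded. Since $\curl M\subset Q$, identity \eqref{eq:complex} gives
\[
b_i(v-\Pi_iv,m)=b_i^0(\theta-\Pi_i^0\theta,\curl m)=0 .
\]
\end{proof}

We write $\Pi^0$ and $\Pi$ for these operators acting on all subdomains at once.

\section{Maxwell's Equations: Edge Element Discretization}\label{sec:disc}
Let $\eps$ and $\mu$ be bounded, measurable, symmetric, uniformly positive definite matrix fields. Put $X=H(\curl,\Omega)$ and
\[
s(u,v)=(\eps^{-1}\curl u,\curl v),\qquad (u,v)_\mu=(\mu u,v),\qquad a(u,v)=s(u,v)+(u,v)_\mu .
\]
The form $a$ is an inner product on $\hX$, equivalent to the usual one. The cavity problem is to find $\lambda$ and $0\ne u\in X$ with
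\begin{equation}\label{eq:eig}
s(u,v)=\lambda(u,v)_\mu\qquad\text{for all }v\in X .
\end{equation}
The eigenvalue $0$ has the infinite-dimensional eigenspace $K=\{u\in X:\curl u=0\}$. By (F3), the other eigenvalues form a sequence $0<\lambda_1\le\lambda_2\le\cdots\to\infty$, listed with multiplicity.

The coupled spaces are
\begin{align*}
V_h&=\{v\in\hV:\ b(v,m)=0\text{ for all }m\in M\},\\
S_h&=\{\phi\in\hS:\ b^0(\phi,q)=0\text{ for all }q\in Q\},
\end{align*}
and the method is to find $\lambda_h$ and $0\ne u_h\in V_h$ with
\begin{equation}\label{eq:eigh}
s(u_h,v)=\lambda_h(u_h,v)_\mu\qquad\text{for all }v\in V_h .
\end{equation}
Let $K_h=\{v\in V_h:\curl v=0\}$, and let $0<\lambda_{h,1}\le\lambda_{h,2}\le\cdots$ be the positive eigenvalues of \eqref{eq:eigh}. There is no penalty parameter, and edges where several subdomains meet receive no special treatment.

\subsection{Matrix Form of the Coupling}
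Let $\{m_j\}$ be the standard basis functions of $M$ that have a nonzero tangential trace on the glue grid. Let $\mathsf M$ be the mass matrix of these traces, $\mathsf H_i$ the mass matrix of $V_i$, and $\mathsf B_i$ the matrix of $b_i$. Then $\mathsf P_{i2g}=\mathsf M^{-1}\mathsf B_i$ and $\mathsf P_{g2i}=\mathsf H_i^{-1}\mathsf B_i^T$ satisfy the compatibility relation of~\cite{KW},
\[
\mathsf P_{g2i}^T\mathsf H_i=\mathsf M\,\mathsf P_{i2g},
\]
and the coupling condition is $\sum_i\mathsf P_{i2g}v_i=0$. By \eqref{eq:surface}, assembling $\mathsf B_i$ requires only the intersections of the boundary of $\TT_i$ with the glue grid.

The condition can also be imposed locally. For each $j$, pick $i$ and $F\in\FF_i$ such that $n_i\times m_j\neq0$ on $F$. The nonzero traces on $F$ are linearly independent, so there is a field $g_j$ with $\int_Fg_j\cdot(n_i\times m_l)=\delta_{jl}$ for all $l$. By Lemma~\ref{lem:face}, the map
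\[
v\mapsto v-\sum_jb(v,m_j)\,R_{iF}g_j
\]
is a projection of $\hV$ onto $V_h$ with local stencils.

\subsection{Properties of the Coupled Spaces}
Limits as $h\to0$ refer to a sequence of admissible discretizations with fixed $r$, uniform shape regularity, and $\max(h,H)\to0$.

\begin{lemma}\label{lem:basic}
The coupled spaces have the following properties.
\begin{itemize}
\item[(a)] $\nabla S_h\subset K_h$.
\item[(b)] For $u\in X$, $\ \inf_{w\in V_h}\|u-w\|_{\hX}\le C\inf_{v\in\hV}\|u-v\|_{\hX}$. This tends to zero as $h\to0$.
\item[(c)] Every $k\in K$ is the $L^2$ limit of fields $k_h\in K_h$.
\item[(d)] If $v_h\in V_h$ and $v_h\rightharpoonup v$ weakly in $\hX$, then $v\in X$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:complex} and $\curl M\subset Q$.

For (b), note that $b(u,m)=0$ for $u\in X$ and $m\in H_0(\curl,\Omega)$. Given $v\in\hV$, the field $w=v+\Pi(u-v)$ therefore lies in $V_h$, and $\|u-w\|_{\hX}\le C\|u-v\|_{\hX}$. Convergence follows from (F1).

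For (c), let $\pi$ act on each subdomain. By (F1), $\pi k$ is curl-free and $k-\pi k=\nabla\psi$ for some $\psi\in\hZ$, which we take with zero mean on each $\Omega_i$. Put $k_h=\pi k+\nabla\Pi^0\psi$. Then $k-k_h=\nabla(\psi-\Pi^0\psi)$, so $k_h\in K_h$ by \eqref{eq:complex} and compatibility. Poincar\'e's inequality gives $\|k-k_h\|\le C\|k-\pi k\|\to0$.

For (d), let $m\in H_0(\curl,\Omega)$. Its projections $\pi m\in M$ converge to $m$ in $H(\curl,\Omega)$, so $b(v,m)=\lim b(v_h,\pi m)=0$. Hence the broken curl of $v$ is its distributional curl.
\end{proof}

The next lemma says that a broken potential that nearly satisfies the coupling condition can be moved into $S_h$ at small cost.

\begin{lemma}\label{lem:lift}
Let $\phi\in\hS$ and $\delta=\sup_{0\ne q\in Q}|b^0(\phi,q)|/\|q\|_{H(\dvg,\Omega)}$. Then there is $\psi\in\hS$ such that $\phi-\psi\in S_h$ and $\|\psi\|_{\hZ}\le C\delta$.
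\end{lemma}
\begin{proof}
See Appendix~\ref{app:lift}.
\end{proof}

\section{Spectral Correctness}
The usual proof of discrete compactness applies the Helmholtz decomposition on $\Omega$ to a discrete field. That is not available here because $V_h\not\subset X$. We instead decompose on each subdomain, and use the glue complex to show that the resulting potentials nearly fit together.

\begin{theorem}\label{thm:compact}
Let $v_h\in V_h$ be bounded in $\hX$ as $h\to0$, with $(v_h,\nabla\phi)_\mu=0$ for all $\phi\in S_h$. Then a subsequence converges weakly in $\hX$ and strongly in $L^2$ to an element of $X$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:basic}(d) we may assume that $v_h\rightharpoonup v\in X$. By Lemma~\ref{lem:basic}(b) there are $w_h\in V_h$ with $w_h\to v$ in $\hX$. Then $d_h=v_h-w_h$ belongs to $V_h$ and tends weakly to zero in $\hX$. We must show that $\|d_h\|\to0$.

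On each subdomain write $d_h=z_h+\nabla\theta_h$ as in (F2). The sequences $z_h$ and $\theta_h$ tend to zero weakly in $H^1(\Omega_i)$, and so strongly in $L^2$. Applying the subdomain projections of (F1) gives
\[
d_h=\zeta_h+\nabla\phi_h,\qquad \zeta_h=\pi z_h\in\hV,\qquad \phi_h=\pi\theta_h\in\hS .
\]
Since $\curl\zeta_h=\curl d_h$ and $\nabla\phi_h=d_h-\zeta_h$, we have in $L^2$
\begin{equation}\label{eq:limits}
\zeta_h\to0,\qquad \phi_h\to0,\qquad \curl\zeta_h\rightharpoonup0,\qquad \nabla\phi_h\rightharpoonup0 .
\end{equation}

We claim that $b^0(\phi_h,q_h)\to0$ for any $q_h\in Q$ with $\|q_h\|_{H(\dvg,\Omega)}\le1$. Split $q_h$ orthogonally in $L^2$ as
\[
q_h=y_h+\curl m_h,\qquad y_h\perp\curl H_0(\curl,\Omega),
\]
where $m_h\in H_0(\curl,\Omega)$ is orthogonal to the kernel of the curl in that space. Then $y_h$ is curl-free and bounded in $H_0(\dvg,\Omega)$, while $m_h$ is divergence-free and bounded in $H_0(\curl,\Omega)$. By (F3), both sequences are precompact in $L^2$.

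Applying the projections onto the glue spaces gives $q_h=\pi y_h+\curl\pi m_h$. The sequences $\pi y_h$ and $\pi m_h$ are again precompact in $L^2$, because $\pi$ is uniformly bounded and tends strongly to $I$. Also, $\dvg\pi y_h=\dvg q_h$, and $\curl\pi m_h=q_h-\pi y_h$ is bounded. From \eqref{eq:complex} and $b(d_h,\pi m_h)=0$,
\begin{align*}
b^0(\phi_h,q_h)&=b^0(\phi_h,\pi y_h)+b(\nabla\phi_h,\pi m_h)\\
&=b^0(\phi_h,\pi y_h)-b(\zeta_h,\pi m_h)\\
&=(\nabla\phi_h,\pi y_h)+(\phi_h,\dvg q_h)-(\zeta_h,\curl\pi m_h)+(\curl\zeta_h,\pi m_h).
\end{align*}
By \eqref{eq:limits}, the first and last terms pair a weakly null sequence with a precompact one. The other two pair a strongly null sequence with a bounded one. This proves the claim.

Lemma~\ref{lem:lift} now provides $\psi_h\to0$ in $\hZ$ with $\phi_h-\psi_h\in S_h$. The orthogonality of $v_h$ gives
\[
(d_h,d_h)_\mu=(v_h,\zeta_h+\nabla\psi_h)_\mu-(w_h,d_h)_\mu .
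\]
Both terms on the right tend to zero.
\end{proof}

Equip $L^2(\Omega)^3$ with $(\cdot,\cdot)_\mu$. Let $K^\perp$ and $K_h^\perp$ be orthogonal complements in this space, and let $P_h$ be the orthogonal projection onto $K_h$. Define $Tf\in X\cap K^\perp$ and $T_hf\in V_h\cap K_h^\perp$ by
\begin{align*}
a(Tf,w)&=(f,w)_\mu &&\text{for all }w\in X\cap K^\perp,\\
a(T_hf,w)&=(f,w)_\mu &&\text{for all }w\in V_h\cap K_h^\perp .
\end{align*}
Both operators are self-adjoint, nonnegative, and compact; for $T$ this uses (F3). Their positive eigenvalues are $(1+\lambda_j)^{-1}$ and $(1+\lambda_{h,j})^{-1}$. We can now state the main result.

\begin{theorem}\label{thm:spec}
As $h\to0$, $\|T-T_h\|_{L^2\to L^2}\to0$. Consequently $\lambda_{h,j}\to\lambda_j$ for every $j\ge1$. In particular, there are no spurious eigenvalues, including positive ones that tend to zero.
\end{theorem}
\begin{proof}
We first show that $f_h\rightharpoonup f$ in $L^2$ implies $T_hf_h\to Tf$ in $L^2$. The fields $v_h=T_hf_h$ are bounded in $\hX$ and orthogonal to $K_h\supset\nabla S_h$. By Theorem~\ref{thm:compact}, every subsequence has a further subsequence converging weakly in $\hX$ and strongly in $L^2$ to some $v\in X$. Lemma~\ref{lem:basic}(c) shows that $v\in K^\perp$.

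Let $w\in X\cap K^\perp$, and choose $w_h\in V_h$ with $w_h\to w$ in $\hX$. The curl-free fields $k_h=P_hw_h$ are bounded, and their weak limit points lie in $K$ by Lemma~\ref{lem:basic}(d). Since $w\in K^\perp$, it follows that $(k_h,k_h)_\mu=(k_h,w_h)_\mu\to0$. Passing to the limit in
\[
a(v_h,w_h-k_h)=(f_h,w_h-k_h)_\mu
\]
gives $a(v,w)=(f,w)_\mu$. Hence $v=Tf$, and the whole sequence converges.

If $\|T-T_h\|$ did not tend to zero, there would be a subsequence of unit vectors $f_h\rightharpoonup f$ with $\|(T-T_h)f_h\|\ge c$. But $T_hf_h\to Tf$, and $Tf_h\to Tf$ by compactness, a contradiction. Finally, the min--max principle gives
\[
|(1+\lambda_j)^{-1}-(1+\lambda_{h,j})^{-1}|\le\|T-T_h\|
\]
for every $j$, where $\lambda_{h,j}=\infty$ if $j$ exceeds the rank of $T_h$.
\end{proof}

\paragraph{Comparison with Earlier Couplings}
Like the two-dimensional method of~\cite{BPW}, ours controls only some moments of the jump. Like that of~\cite{BCFSV}, it draws its multipliers from a complex. The difference is that the multiplier mesh is independent of both sides, so no spline or nesting structure is needed. Tangential continuity of the multipliers across subdomain edges is what makes \eqref{eq:complex} hold without edge terms. In~\cite{KW} the glue grid refines both sides and the coupling is by penalty terms. That would not work with the constraint used here, since on unrelated meshes a fine glue grid can force the traces to be global polynomials on each flat interface.

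\subsection{Time-Harmonic Source Problems}
Let $\lambda\in\R$ not be an eigenvalue of \eqref{eq:eig}, and let $f\in L^2(\Omega)^3$. Put $a_\lambda=s-\lambda(\cdot,\cdot)_\mu$, and let $u\in X$ solve $a_\lambda(u,v)=(f,v)_\mu$ for all $v\in X$. The field
\[
e_u=\eps^{-1}\curl u
\]
then lies in $H_0(\curl,\Omega)$, with $\curl e_u=\mu(f+\lambda u)$. By the definition of $b$,
\begin{equation}\label{eq:consistent}
a_\lambda(u,v)+b(v,e_u)=(f,v)_\mu\qquad\text{for all }v\in\hX .
\end{equation}
Errors will be measured against
\[
\eta(u)=\inf_{v\in\hV}\|u-v\|_{\hX}+\inf_{m\in M}\|e_u-m\|_{H(\curl,\Omega)} .
\]
The first term involves only the uncoupled subdomain spaces. Suppose that $u$, $\curl u$, $e_u$, and $\curl e_u$ belong to $H^\sigma(\Omega_i)^3$ for each $i$, with $\frac12<\sigma\le r$. The standard interpolation estimates~\cite[Chapter~5]{Monk} then give
\begin{equation}\label{eq:eta}
\eta(u)=O(h^\sigma+H^\sigma),
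\end{equation}
which is $O(h^\sigma)$ for the glue grid of \eqref{eq:Hh}.

\begin{theorem}\label{thm:source}
If $\lambda<0$, or if $\max(h,H)$ is small enough, there is a unique $u_h\in V_h$ with $a_\lambda(u_h,v)=(f,v)_\mu$ for all $v\in V_h$, and
\[
\|u-u_h\|_{\hX}\le C\eta(u).
\]
\end{theorem}
\begin{proof}
For $\lambda<0$ the form $a_\lambda$ is coercive. In general it is diagonal in an $a$-orthonormal basis of eigenfunctions of \eqref{eq:eigh}. The diagonal entries are $1-(1+\lambda)\nu$, where $\nu=1$ or $\nu$ is an eigenvalue of $T_h$. This expression does not vanish on the compact set $\{1\}\cup\operatorname{spec}T$. By Theorem~\ref{thm:spec}, the entries are bounded away from zero for fine meshes. Thus $a_\lambda$ satisfies a uniform inf--sup condition on $V_h$.

For $v,w\in V_h$ and $m\in M$, equation \eqref{eq:consistent} gives
\[
a_\lambda(u_h-w,v)=a_\lambda(u-w,v)+b(v,e_u-m).
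\]
Hence $\|u_h-w\|_{\hX}\le C(\|u-w\|_{\hX}+\|e_u-m\|_{H(\curl,\Omega)})$. The triangle inequality and Lemma~\ref{lem:basic}(b) complete the proof.
\end{proof}

\subsection{Rates for Eigenvalues}
\begin{theorem}\label{thm:rate}
Let $\lambda>0$ be an eigenvalue of \eqref{eq:eig} with eigenspace $E$, and put $\eta_E=\sup\{\eta(u):u\in E,\ (u,u)_\mu=1\}$. If $\max(h,H)$ is small enough, then
\[
|\lambda-\lambda_{h,j}|\le C\eta_E^2\qquad\text{for every $j$ with }\lambda_j=\lambda .
\]
The $L^2$ gap between $E$ and the span of the corresponding discrete eigenfunctions is at most $C\eta_E$. In particular, the eigenvalue error is $O(h^{2\sigma})$ when \eqref{eq:Hh} holds and \eqref{eq:eta} holds on $E$.
\end{theorem}
\begin{proof}
Since $T_h\to T$ in norm and both are self-adjoint and compact, we may apply~\cite[Theorems~7.1 and~7.3]{BO}. The gap is at most $C\|(T-T_h)|_E\|$. The eigenvalue error is at most a constant times
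\[
\sup_{f,g}|((T-T_h)f,g)_\mu|+\|(T-T_h)|_E\|^2,
\]
where $f$ and $g$ are unit vectors in $E$. We estimate these quantities.

The fields $u=Tf=f/(1+\lambda)$ and $w=Tg$ solve the source problem for the form $a=a_{-1}$ with data $f$ and $g$. Let $u_h,w_h\in V_h$ be the discrete solutions. By Theorem~\ref{thm:source}, both errors are at most $C\eta_E$ in $\hX$.

The splitting $V_h=K_h\oplus(V_h\cap K_h^\perp)$ is orthogonal for both $a$ and $(\cdot,\cdot)_\mu$, so $T_hf=u_h-P_hf$. Since $\curl e_f=\lambda\mu f$, for $k\in K_h$ and $m\in M$ we have
\[
\lambda(f,k)_\mu=b(k,e_f)=b(k,e_f-m).
\]
Taking $k=P_hf$ gives $\|P_hf\|\le C\eta_E$. Therefore $\|(T-T_h)f\|\le C\eta_E$.

Next,
\[
((T-T_h)f,g)_\mu=(u-u_h,g)_\mu+(P_hf,P_hg)_\mu,
\]
and the last term is at most $C\eta_E^2$. Equation \eqref{eq:consistent}, applied first to $w$ and then to $u$, gives
\begin{align*}
(u-u_h,g)_\mu&=a(w,u-u_h)+b(u-u_h,e_w),\\
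a(u-u_h,w_h)&=-b(w_h,e_u)=b(w-w_h,e_u).
\end{align*}
Both $b(u-u_h,\cdot)$ and $b(w-w_h,\cdot)$ vanish on $M$. Hence, for all $m,m'\in M$,
\[
(u-u_h,g)_\mu=a(w-w_h,u-u_h)+b(w-w_h,e_u-m)+b(u-u_h,e_w-m').
\]
For the best $m$ and $m'$, each term is at most $C\eta_E^2$ in absolute value.
\end{proof}

\section{Conclusions}
We have shown that tetrahedral edge elements of any degree can be coupled across unrelated shape-regular meshes without spurious modes and without loss of order. Each subdomain is attached to a glue complex independently of its neighbors. The complex structure keeps coupled gradients in the kernel of the discrete curl, and the compatible projections give the approximation and compactness properties. A bi-Lipschitz change of variables only alters $\eps$ and $\mu$, so the results also cover curved meshes obtained from one such map of $\Omega$.

The price is a glue grid coarser than the adjacent meshes. For equilateral glue triangles, Definition~\ref{def:adm} asks for a factor of about ten, which enters the error constant through $H$. This factor is sufficient and has not been optimized; a weaker condition is noted at the end of Appendix~\ref{app:proj}. We have not proved that the constants are uniform in the degree $r$ or in the number of subdomains, and we report no computations.

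\appendix

\section{Proof of Lemma~\ref{lem:lift}}\label{app:lift}
The argument is dual to the construction of bounded discrete extensions; compare~\cite{AGS}. Let $q^*\in Q$ represent the functional $b^0(\phi,\cdot)$ in the $H(\dvg)$ inner product, and put $p=\dvg q^*$. Then $p$ is piecewise in $\PP_{r-1}$ on $\GG$, and
\[
b^0(\phi,q)=(q^*,q)+(p,\dvg q)\quad\text{for all }q\in Q,\qquad \|q^*\|^2+\|p\|^2=\delta^2 .
\]

On each interior face $F$ of $\GG$ fix a unit normal $n_F$. Let $[\cdot]$ be the value on the side for which $n_F$ points outward minus the value on the other side. Let $P_F$ be the $L^2$ projection onto $\PP_{r-1}(F)$, and put $g_F=P_F[\phi]-[p]$. Note that $[\phi]=0$ if $F\notin\FF$. Integration by parts on each element $G\in\GG$ gives
\[
(q^*,q)=\sum_G(\nabla p,q)_G+\sum_F\int_Fg_F\,q\cdot n_F .
\]

Choose $q\in Q$ through its degrees of freedom. On each interior face take $q\cdot n_F=g_F/H_F$, and on each element let $q$ and $\nabla p$ have the same moments against $\PP_{r-2}^3$. Then
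\[
(q^*,q)=\kappa^2,\qquad \kappa^2:=\sum_G\|\nabla p\|_G^2+\sum_FH_F^{-1}\|g_F\|_F^2 .
\]
Scaling shows that $\|q\|\le C\kappa$, so $\kappa\le C\delta$.

Averaging the nodal values of $p$ separately in each subdomain gives $\tilde p\in\hZ$, piecewise in $\PP_r$ on $\GG$, with~\cite{KP}
\[
\sum_G(\operatorname{diam}G)^{-2}\|p-\tilde p\|_G^2\le C\sum_{F\notin\FF}H_F^{-1}\|[p]\|_F^2\le C\delta^2,
\]
where the middle sum runs over interior faces. Inverse inequalities now give $\|\tilde p\|_{\hZ}\le C\delta$. They also show that the residuals
\[
\tilde g_F=P_F[\phi-\tilde p]=g_F+P_F[p-\tilde p]
\]
satisfy $\sum_{F\in\FF}H_F^{-1}\|\tilde g_F\|_F^2\le C\delta^2$.

For $F\in\FF$, let $i(F)$ be the subdomain for which $n_F$ points outward, and define
\[
\psi=\Pi^0\tilde p+\sum_{F\in\FF}R^0_{i(F)F}\,\tilde g_F .
\]
Theorem~\ref{thm:proj} and Lemma~\ref{lem:face} give $\|\psi\|_{\hZ}\le C\delta$ and, for $q\in Q$,
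\[
b^0(\psi,q)=b^0(\tilde p,q)+\sum_{F\in\FF}\int_F[\phi-\tilde p]\,q\cdot n_F=b^0(\phi,q).
\]
Thus $\phi-\psi\in S_h$.

\section{Projection Operators}\label{app:proj}
Here we construct the operators of Lemma~\ref{lem:face}. Fix $i$ and $F\in\FF_i$. Let $G_F$ be the element of $\GG$ in $\overline\Omega_i$ that has $F$ as a face, and let $x_F$ be the incenter of $F$.

\paragraph{Local Mesh Sizes}
Let $\tilde h$ be the continuous piecewise linear function on $\TT_i$ whose value at a vertex is the largest diameter of the elements containing it. By shape regularity, $h_T\le\tilde h\le Ch_T$ on each element $T$, and $|\nabla\tilde h|\le C$. Admissibility gives $\tilde h(x_F)\le CH_F$. Since $G_F$ is convex and has diameter at most $CH_F$,
\begin{equation}\label{eq:size}
h_T\le CH_F\qquad\text{for every }T\in\TT_i\text{ that meets }G_F .
\end{equation}

It follows that a given $T$ meets $G_F$ for at most $C$ faces $F\in\FF_i$. To see this, shrink each such $G_F$ about a point of $G_F\cap T$ to diameter $ch_T$, which is possible by \eqref{eq:size}. The shrunken tetrahedra have volume at least a constant times $h_T^3$ and lie in one ball of radius $Ch_T$. Those coming from distinct elements of $\GG$ do not overlap, and each element has only four faces.

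\paragraph{A Discrete Cutoff}
Let $x^*$ be the vertex of $G_F$ opposite $F$. Define $\vartheta$ on $G_F$ by
\[
\vartheta\big((1-t)y+tx^*\big)=(1-t)\max\Big(0,\ \frac23-\frac{|y-x_F|}{\rho_F}\Big),\qquad y\in F,\quad 0\le t\le1 .
\]
It vanishes on the other three faces of $G_F$. Its extension by zero is continuous on $\overline\Omega_i$ and has gradient at most $C/H_F$. Let $\chi$ be its piecewise linear interpolant on $\TT_i$. Then
\[
0\le\chi\le1,\qquad |\nabla\chi|\le C/H_F,
\]
and $\chi$ is supported in the elements that meet $G_F$.

A boundary triangle of $\TT_i$ that meets the relative interior of $F$ is coplanar with $F$ and has diameter at most $\rho_F/3$. Boundary vertices where $\vartheta>0$ lie in $F$ at distance less than $2\rho_F/3$ from $x_F$. Hence $\chi$ vanishes on $\partial\Omega_i\setminus F$ and on $\partial F$. If $y\in F$ and $|y-x_F|\le\rho_F/6$, then the vertices of a triangle containing $y$ lie within $\rho_F/2$ of $x_F$, so $\chi(y)\ge1/6$.

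Now translate, rotate, and scale so that $x_F=0$, $F\subset\{x_3=0\}$, and $H_F=1$. Polynomials on $F$ are extended to be independent of $x_3$, and tangential vector polynomials have third component zero. Let $|\cdot|_*$ be the Euclidean norm of the coefficients of a polynomial. Since $\rho_F\ge c$, every scalar or vector polynomial $p$ on $F$ of degree at most $r$ satisfies
\begin{equation}\label{eq:weight}
c|p|_*^2\le\int_F\chi|p|^2\le C|p|_*^2 .
\end{equation}

\paragraph{The Scalar Operator}
Put $R^0_{iF}g=\chi p\in S_i$, where $p\in\PP_{r-1}(F)$ solves
\[
\int_F\chi pp'=\int_Fgp'\qquad\text{for all }p'\in\PP_{r-1}(F).
\]
By \eqref{eq:weight}, $p$ exists and $|p|_*\le C\|g\|_F$. Hence $\|R^0_{iF}g\|_{H^1}\le C\|g\|_F$ in the scaled variables.

\paragraph{The Vector Operator}
The product of $\chi$ and a vector polynomial is generally not a first-kind N\'ed\'elec field, so a correction is needed. For $\xi\in\PP_{r-1}(F)^2$ and $p\in\PP_{r-1}(F)$, define
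\begin{equation}\label{eq:bubble}
w(\xi,p)=\chi\xi-(x\cdot\xi)\nabla\chi+\nabla(\chi p).
\end{equation}
On each element, $w$ has degree at most $r$ and
\[
x\cdot w=(x\cdot\xi)(\chi-x\cdot\nabla\chi)+x\cdot\nabla(\chi p).
\]
The factor $\chi-x\cdot\nabla\chi$ is constant on the element, so $w$ belongs to the space \eqref{eq:ned}. Continuity of $\chi$ implies tangential continuity of $w$. Thus $w\in V_i$, and its tangential trace vanishes on $\partial\Omega_i\setminus F$. Moreover,
\[
\curl w=\nabla\chi\times\xi+\chi\curl\xi-\nabla(x\cdot\xi)\times\nabla\chi
\]
contains no second derivatives of $\chi$. Therefore
\begin{equation}\label{eq:wbound}
\|w\|_{H(\curl)}\le C(|\xi|_*+|p|_*),
\end{equation}
however fine $\TT_i$ is.

For $m\in M$, the trace $n_i\times m$ on $F$ belongs to the two-dimensional Raviart--Thomas space $\mathcal R$. Its elements have the form $\tau=\tau_0+x\hat p$, where $\tau_0\in\PP_{r-1}(F)^2$ and $\hat p$ is homogeneous of degree $r-1$. In the rest of this paragraph, derivatives are taken within $F$. Since $\chi=0$ on $\partial F$, integration by parts gives
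\begin{equation}\label{eq:pair}
\int_Fw\cdot\tau=\int_F\chi\Big[\big(\xi+\nabla(x\cdot\xi)\big)\cdot\tau+(x\cdot\xi-p)\dvg\tau\Big].
\end{equation}

The map $\xi\mapsto\xi+\nabla(x\cdot\xi)$ is invertible on $\PP_{r-1}(F)^2$. Indeed, if $\xi$ is in its kernel, then $\omega=x\cdot\xi$ satisfies $\omega+x\cdot\nabla\omega=0$. Euler's identity, applied to each homogeneous part, gives $\omega=0$, and hence $\xi=0$.

Given $\tau\in\mathcal R$, choose $\xi$ and $p$ by
\[
\xi+\nabla(x\cdot\xi)=\tau_0,\qquad p=-\Lambda\dvg\tau,
\]
with $\Lambda>0$ to be fixed. The part of $\dvg\tau$ of degree $r-1$ is $(r+1)\hat p$, so $|\hat p|_*\le C|\dvg\tau|_*$. Also $|\xi|_*\le C|\tau_0|_*$. Then \eqref{eq:weight} and \eqref{eq:pair} give
\[
\int_Fw\cdot\tau\ge c|\tau_0|_*^2-C|\tau_0|_*\,|\dvg\tau|_*+c\Lambda|\dvg\tau|_*^2 .
\]
For $\Lambda$ large, depending only on these constants, the right side is at least a fixed positive multiple of $|\tau|_*^2$, while $|\xi|_*+|p|_*\le C|\tau|_*$.

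This is a uniform inf--sup condition. It shows that every linear functional on $\mathcal R$ has the form $\tau\mapsto\int_Fw(\xi,p)\cdot\tau$, with $|\xi|_*+|p|_*$ at most $C$ times its norm. Let $R_{iF}g=w(\xi,p)$, where $(\xi,p)$ is the pair of least Euclidean norm that represents $\tau\mapsto\int_Fg\cdot\tau$. This is linear in $g$. By \eqref{eq:wbound}, $\|R_{iF}g\|_{H(\curl)}\le C\|g\|_F$ in the scaled variables.

\paragraph{Completion of the Proof}
Parts (a) and (b) of Lemma~\ref{lem:face} hold by construction and \eqref{eq:size}. Undoing the scaling gives
\[
H_F^{-1}\|R_{iF}g\|_{\Omega_i}+\|\curl R_{iF}g\|_{\Omega_i}\le CH_F^{-1/2}\|g\|_F,
\]
and the same bound for $R^0_{iF}$ with $\nabla$ in place of $\curl$. Each element of $\TT_i$ lies in the support of at most $C$ of the cutoffs. Squaring and summing over $F$ proves (c).

The factor $1/3$ in Definition~\ref{def:adm} was needed only to construct $\chi$. Suppose instead that, for a fixed $\gamma>0$, each $F\in\FF_i$ contains the boundary star of a vertex of $\TT_i$, and that this star has diameter at least $\gamma H_F$. Suppose also that no boundary triangle meeting $F$ has diameter above $H_F/\gamma$. The hat function of that vertex can then serve as $\chi$, and all results hold with constants that also depend on $\gamma$.

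\end{document}
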